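\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\Map{Map}
\DeclareMathOperator\unit{U}
\DeclareMathOperator\cwe{cwe}
\DeclareMathOperator\vol{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\CW}{\mathcal C}

\title{Invariants of Clifford--Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the weight enumerator conjecture of Nebe, Rains, and Sloane: over every finite form ring the invariants of a Clifford--Weil group are spanned by the complete weight enumerators of self-dual isotropic codes. The result is obtained for a larger class of groups, in which the abelian group of quadratic forms is replaced by a $2$-step nilpotent odd form parameter acting by operators. We also find the commutants of tensor powers and the fixed Schwartz functions of the analogous groups over $p$-adic orders.
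\end{abstract}

\section{Introduction}

The weight enumerator of a doubly even self-dual binary code is fixed by a group of order $192$. Andrew Gleason showed in \cite{Gleason} that these enumerators span all polynomial invariants of the group. Bernhard Runge \cite{Runge} extended this to higher genus, where the role of Gleason's group is played by the Clifford group, see also \cite{NRS01}.

A common setting for theorems of this kind was found by Gabriele Nebe, Eric Rains, and Neil Sloane \cite{NRS04, NRS}. A type of codes is a finite representation of a form ring. Its Clifford--Weil group is generated by the units of the ring, by quadratic phases, and by partial Fourier transforms. The weight enumerator conjecture \cite[conjecture 5.7.2]{NRS} says that the invariant ring of this group is always spanned by the complete weight enumerators of the self-dual isotropic codes of the given type.

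The conjecture is proved in \cite[theorems 5.5.5 and 5.5.7]{NRS} for triangular form rings and for quasi-chain rings, i.e. products of matrix rings over chain rings. The second case has applications to invariants of Weil representations \cite{Skoruppa}, and it is closely related to Schur--Weyl duality for the Clifford group \cite{GNW}. Many natural types lie outside both classes. An example is given by self-dual binary codes with a free action of the Klein four-group on the coordinates, since its group algebra over $\mathbb F_2$ is local and is not a chain ring. As far as we know, the general case has remained open.

Our approach comes from Egor Voronetsky's description of twisted classical groups \cite{Vor}, which builds on Victor Petrov's odd unitary groups \cite{Petrov}. In that description a classical group is encoded by a ring with an involution and a $2$-step nilpotent group, the odd form parameter. Once a hyperbolic pair is chosen, its orthogonal complement is recorded by the non-commutative part of the parameter. We apply this to codes by allowing the quadratic phases to be operators that commute only up to scalars. With this freedom we can pass from a ring $R$ to a corner $eRe$ without changing the representation space, because the complement of $eV$ in the alphabet $V$ is absorbed by the parameter. The problem is thereby reduced to rings with at most two simple modules, each of dimension one.

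Our main result says that for an arbitrary odd form parameter $\Delta$ with coefficients in a Hilbert space $S$ the fixed vectors of the Clifford--Weil group form the space
$$\sum_{C = C^\perp} 1_C \otimes S_C.$$
Here $C$ runs over the self-dual submodules of $V$, and $S_C$ consists of the vectors fixed by the values of $\Delta$ on $C$. The case $S = \mathbb C$ proves the conjecture for all finite form rings and in all genera. We do not study the linear relations between the spanning vectors.

Two ingredients of the proof have appeared before. The passage to $C^\perp / C$ for a self-orthogonal code $C$ is taken from \cite{NRS, GNR}, and inductions over such quotients are used for Weil representations in \cite{MG, MS}. The inclusion--exclusion over generators of a cyclic module is familiar from \cite{NRS} and from the theory of homogeneous weights \cite{GS}. We prove everything that we need about them, and we do not use the known cases of the conjecture.

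Sections $2$ and $3$ contain the definitions. In section $4$ we construct quotients and corners, and in section $5$ we show that an invariant vector orthogonal to all proper quotients vanishes. The main results are deduced in sections $6$ and $7$.

\section{Form rings and codes}

All rings are unital and semiperfect. This includes finite rings and $\mathbb Z_p$-algebras that are finitely generated as modules. The Jacobson radical of $R$ is denoted by $J$, the group of units by $R^\times$, and the unit circle by $\TT$. We write $[g, h] = ghg^{-1}h^{-1}$, and $1_C$ is the characteristic function of a set $C$.

We use standard facts from \cite[\S\S 20--23]{Lam}. Idempotents $e$ and $e'$ are equivalent, $e \sim e'$, if $eR \cong e'R$. The identity is a sum of orthogonal local idempotents, and every local idempotent is equivalent to one of the summands. If $e$ and $e'$ are local and not equivalent, then $eRe' \subseteq J$. The radical of $eRe$ is $eJe$. Since $R$ has stable rank $1$, the generators of a cyclic module $Rv$ are exactly the elements $rv$ with $r \in R^\times$.

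Let $V$ be a finite left $R$-module. A pairing on $V$ is a non-degenerate bicharacter $\beta \colon V \times V \to \TT$ such that the group of bicharacters
$$L = \{\beta(-, r-) \mid r \in R\}$$
is closed under swapping the arguments. Then $L$ is also closed under multiplying either argument by an element of $R$. For a submodule $C \leq V$ let
$$C^\perp = \{v \in V \mid b(v, c) = 1 \text{ for all } b \in L \text{ and } c \in C\}.$$
This is a submodule, and it is the annihilator of $C$ under $\beta$ on either side. Hence $|C|\, |C^\perp| = |V|$ and $C^{\perp\perp} = C$. We call $C$ self-orthogonal if $C \leq C^\perp$ and self-dual if $C = C^\perp$.

A pseudo-involution on $R$ is an anti-automorphism $r \mapsto r^*$ together with $\eps \in R^\times$ such that $r^{**} = \eps r \eps^{-1}$. A hermitian pairing is a non-degenerate bicharacter satisfying
$$\beta(rv, w) = \beta(v, r^* w), \quad \beta(v, w) = \beta(w, \eps v).$$
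It is a pairing, because $\beta(w, rv) = \beta(v, r^* \eps w)$.

An idempotent $e$ is called symmetric if $e \sim e^*$. In this case there are $x \in e^* R e$ and $y \in e R e^*$ with $yx = e$ and $xy = e^*$. We keep this notation throughout the paper and put $\beta_x(v, w) = \beta(v, xw)$ for $v, w \in eV$.

\begin{lemma}\label{corner-pairing}
Let $\beta$ be hermitian and $e$ be symmetric. Then $\beta_x$ is a pairing on the $eRe$-module $eV$, and its group of bicharacters consists of the restrictions of the elements of $L$. For every submodule $C \leq V$ we have $\{v \in eV \mid \beta_x(v, eC) = 1\} = eC^\perp$.
\end{lemma}
\begin{proof}
We have $xeC = e^* C$, and $\beta(v, e^* c) = \beta(v, c)$ for $v \in eV$. So the set from the last claim is $eV \cap C^\perp = eC^\perp$. Taking $C = V$, we see that $\beta_x$ is non-degenerate. For $v, w \in eV$ and $r \in R$ we have
\begin{equation}\label{restriction}
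\beta(v, rw) = \beta(v, e^* r e w) = \beta_x(v, yrew).
\end{equation}
This identifies the group of bicharacters and shows that it is closed under swapping the arguments.
\end{proof}

\begin{lemma}\label{minimal}
Suppose that $R$ has a pseudo-involution and $V \neq 0$. Then there is a symmetric idempotent $e$ such that $eV \neq 0$ and one of the following holds:
\begin{itemize}
\item $e$ is local;
\item $e = e_1 + e_2$ for orthogonal inequivalent local idempotents, and $e_2^* R e_2 \subseteq J$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a local idempotent $e_1$ with $e_1 V \neq 0$. If it is symmetric, take $e = e_1$. Otherwise decompose $1 - e_1$ into orthogonal local idempotents. One of them, say $e_2$, is equivalent to $e_1^*$. Then $e_2^* \sim e_1^{**} \sim e_1$. It follows that $e_1 + e_2$ is symmetric and $e_2^* \not\sim e_2$.
\end{proof}

A finite representation of a finite form ring in the sense of \cite{NRS}, written multiplicatively, provides a finite ring $R$ with a pseudo-involution, a finite module $V$ with a hermitian pairing, and a group $\Phi$ of maps $V \to \TT$ such that
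\begin{itemize}
\item the map $v \mapsto \varphi(rv)$ lies in $\Phi$ for all $\varphi \in \Phi$ and $r \in R$;
\item the map $v \mapsto b(v, v)$ lies in $\Phi$ for all $b \in L$;
\item the map $(v, w) \mapsto \varphi(v + w)\, \varphi(v)^{-1} \varphi(w)^{-1}$ lies in $L$ for all $\varphi \in \Phi$.
\end{itemize}
Codes and Clifford--Weil groups depend only on these data, so we call $(R, V, \beta, \Phi)$ a type. Taking products over the coordinates gives a type on $V^N$ for each $N$. A code of length $N$ is a submodule $C \leq V^N$. It is isotropic if $\prod_i \varphi(c_i) = 1$ for all $\varphi \in \Phi$ and $c \in C$. Its complete weight enumerator is
$$\cwe(C) = \sum_{c \in C} X_{c_1} \cdots X_{c_N} \in \mathbb C[X_v \mid v \in V].$$

\section{Odd form parameters}

Let $V$ be a finite $R$-module with a pairing and $S$ be a finite-dimensional Hilbert space. An odd form parameter on $V$ with coefficients in $S$ is a group $\Delta$ of maps $V \to \unit(S)$, with the pointwise product, such that
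\begin{itemize}
\item[(P1)] the map $u \cdot r \colon v \mapsto u(rv)$ lies in $\Delta$ for all $u \in \Delta$ and $r \in R$;
\item[(P2)] the scalar map $\phi(b) \colon v \mapsto b(v, v)$ lies in $\Delta$ for all $b \in L$;
\item[(P3)] for every $u \in \Delta$ there is $b \in L$ with $u(v + w) = b(v, w)\, u(v)\, u(w)$;
\item[(P4)] for all $u, u' \in \Delta$ there is $b \in L$ with $[u(v), u'(w)] = b(v, w)$.
\end{itemize}
Clearly, $u(0) = 1$. By (P4) the commutators in $\Delta$ lie in $\phi(L)$, so $\Delta$ is $2$-step nilpotent. By (P3) the elements $u \cdot (r + r')$ and $(u \cdot r)(u \cdot r')$ differ by an element of $\phi(L)$. Thus (P3) and (P4) are operator versions of the axioms of an odd form ring \cite[section 3]{Vor}, and the scalar maps play the role of the augmentation. For $S = \mathbb C$ we recover the groups $\Phi$.

If a set of maps satisfies (P1)--(P4), then so does the group generated by it. Indeed, scalar commutators are bimultiplicative, and (P3) for products and inverses follows by reordering the factors with the help of (P4).

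Here is a non-commutative example. Suppose that $\beta$ is hermitian. Let $M$ be a finite right $R$-module with a biadditive map $Q \colon M \times M \to R$ satisfying $Q(mr, m'r') = r^* Q(m, m')\, r'$. The formula
$$\kappa(m \otimes v, m' \otimes v') = \beta(v, Q(m, m')\, v')$$
defines a bicharacter on $M \otimes_R V$. Let $\sigma \colon M \otimes_R V \to \unit(S)$ be a projective representation with $\sigma(a + a') = \kappa(a, a')\, \sigma(a)\, \sigma(a')$. Then $\phi(L)$ and the maps $v \mapsto \sigma(m \otimes v)$ for $m \in M$ generate an odd form parameter. It is the counterpart of the Heisenberg group of $M$ from \cite{Petrov, Vor}.

We return to an arbitrary $\Delta$. For a self-orthogonal submodule $C \leq V$ put
$$S_C = \{\xi \in S \mid u(c)\, \xi = \xi \text{ for all } u \in \Delta \text{ and } c \in C\}.$$
For all other submodules put $S_C = 0$. The orthogonal projection of $S$ onto $S_C$ is denoted by $p_C$.

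\begin{lemma}\label{projections}
\begin{enumerate}
\item If $C' \leq C$, then $p_C\, p_{C'} = p_C$.
\item If $C + C'$ is self-orthogonal, then $p_C\, p_{C'} = p_{C + C'}$.
\item If $v \in V$ and $u(v)\, \xi = \xi$ for all $u \in \Delta$, then $\xi \in S_{Rv}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $S_C \subseteq S_{C'}$. In the second claim the operators $u(c)$ commute with the operators $u'(c')$ for $c \in C$ and $c' \in C'$ by (P4). Hence $p_C$ and $p_{C'}$ commute. Their product is the projection onto $S_C \cap S_{C'}$, and this intersection is $S_{C + C'}$ by (P3).

In the last claim we may assume that $\xi \neq 0$. Then $b(v, v) = 1$ for all $b \in L$ by (P2). Since $L$ is closed under multiplying the arguments by elements of $R$, the module $Rv$ is self-orthogonal. It remains to apply (P1).
\end{proof}

Consider the Hilbert space $\FF = \Map(V, S)$. The dilations, the transvections, and the Fourier transform are the unitary operators
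$$(D_r f)(v) = f(r^{-1} v), \quad (T_u f)(v) = u(v)\, f(v), \quad (H f)(v) = |V|^{-1/2} \sum_{w \in V} \beta(v, w)\, f(w),$$
where $r \in R^\times$ and $u \in \Delta$. If $\beta$ is hermitian and $e$ is a symmetric idempotent, then there is also the partial Fourier transform
$$(H_x f)(v + z) = |eV|^{-1/2} \sum_{w \in eV} \beta_x(v, w)\, f(w + z), \quad v \in eV,\ z \in (1 - e) V.$$
It is unitary by lemma \ref{corner-pairing}. The Clifford--Weil group $\CW$ is generated by all $D_r$, $T_u$, and $H_x$. For a type $(R, V, \beta, \Phi)$ this is the group from \cite{NRS}, and the operators $H_x$ are its MacWilliams transformations.

For a self-orthogonal $C \leq V$ let $\FF_C$ be the space of all $f \in \FF$ that vanish outside $C^\perp$, are $C$-periodic, and take values in $S_C$. If $C$ is self-dual, then $\FF_C = 1_C \otimes S_C$.

\section{Quotients and corners}

In this section $\beta$ is hermitian.

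\begin{lemma}\label{quotient}
Let $C \leq V$ be self-orthogonal. Then $\beta$ and $\Delta$ induce a hermitian pairing on $C^\perp / C$ and an odd form parameter with coefficients in $S_C$. The subspace $\FF_C \cong \Map(C^\perp / C, S_C)$ is $\CW$-invariant, and each generator of $\CW$ acts on it as the corresponding generator for $C^\perp / C$.
\end{lemma}
\begin{proof}
The claim about $\beta$ follows from $C^{\perp\perp} = C$. Let $v \in C^\perp$ and $c \in C$. By (P4) the operator $u(v)$ preserves $S_C$, and by (P3) the operators $u(v + c)$ and $u(v)$ coincide on $S_C$. So $\Delta$ descends to the quotient. The assertion is now clear for $D_r$ and $T_u$.

Let $e$ be symmetric. Every submodule is the direct sum of its images under $e$ and $1 - e$. For $f \in \FF_C$ the sum defining $(H_x f)(v + z)$ is zero unless $z \in C^\perp$, and only the terms with $w \in eC^\perp$ contribute to it. Sum first over the cosets of $eC$. By lemma \ref{corner-pairing} the result is zero unless $v \in eC^\perp$, and in that case
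$$(H_x f)(v + z) = |eC|\, |eV|^{-1/2} \sum_{w \in eC^\perp / eC} \beta_x(v, w)\, f(w + z).$$
The same lemma gives $|eC|\, |eC^\perp| = |eV|$. Hence the constant in front of the sum equals $|eC^\perp / eC|^{-1/2}$, as required.
\end{proof}

The next lemma is the reason for introducing odd form parameters. The parameter constructed in it is in general non-commutative even if $S = \mathbb C$.

\begin{lemma}\label{corner}
Let $e$ be a symmetric idempotent. Consider the $eRe$-module $V' = eV$ with the pairing $\beta_x$, put $S' = \Map((1 - e) V, S)$, and identify $\FF$ with $\Map(V', S')$. There is an odd form parameter $\Delta'$ on $V'$ with coefficients in $S'$ such that
\begin{enumerate}
\item the dilations, the transvections, and the Fourier transform of $V'$ lie in $\CW$;
\item if $C' \leq V'$ is self-orthogonal, then $RC' \leq V$ is self-orthogonal and $\FF_{C'} \subseteq \FF_{RC'}$.
\end{enumerate}
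\end{lemma}
\begin{proof}
For $v \in V'$, $g \in S'$, and $z \in (1 - e) V$ put
\begin{align*}
(\widehat u(v)\, g)(z) &= u(v)\, g(z) && \text{for } u \in \Delta,\\
(m_b(v)\, g)(z) &= b(v, z)\, g(z) && \text{for } b \in L,\\
(t_r(v)\, g)(z) &= g(z - rv) && \text{for } r \in (1 - e) R e.
\end{align*}
Let $\Delta'$ be the group generated by these maps $V' \to \unit(S')$. We check the axioms on the generators, using the description of the bicharacters of $V'$ from lemma \ref{corner-pairing}.

Each of the three families is closed under the action of $eRe$. The maps $\widehat u$ satisfy (P2)--(P4) and commute with the values of all $m_b$ and $t_r$. The maps $m_b$ and $t_r$ are homomorphisms, and the values within each of these two families commute. Finally,
$$[m_b(v), t_r(w)] = b(v, rw).$$
Hence $\Delta'$ is an odd form parameter.

The transvections associated with the generators are
$$T_{\widehat u} = T_{u \cdot e}, \quad T_{m_b} = T_{\phi(b')}, \quad T_{t_r} = D_{1 + r},$$
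where $b' = b(e-, (1 - e)-) \in L$. The dilation by $r \in (eRe)^\times$ is $D_{r + 1 - e}$, and the Fourier transform of $V'$ is $H_x$. This proves the first claim.

Let $C' \leq V'$ be self-orthogonal and $C = RC'$. An element of $V$ lies in $C^\perp$ if and only if it is orthogonal to $C'$ with respect to all $b \in L$. In particular, $C$ is self-orthogonal and the orthogonal complement of $C'$ in $V'$ is contained in $C^\perp$.

Take $f \in \FF_{C'}$. Then $f(v + z) = 0$ unless $v \in C^\perp$, and $f$ is periodic under $C' = eC$. The function $z \mapsto f(v + z)$ is fixed by $m_b(c)$, $t_r(c)$, and $\widehat u(c)$ for all $c \in C'$. The first condition says that it vanishes outside $C^\perp$. The second one says that it is periodic under $(1 - e) C$. By the third one its values are fixed by $u(rc) = (u \cdot r)(c)$ for all $r \in R$ and $c \in C'$, so they lie in $S_C$ by (P3). Thus $f \in \FF_C$.
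\end{proof}

\section{Primitive vectors}

A vector $f \in \FF$ is called primitive if it is orthogonal to $\FF_C$ for every nonzero self-orthogonal $C \leq V$. In the following proposition the pairing need not be hermitian.

\begin{prop}\label{small}
Let $V \neq 0$ be a finite $R$-module with a pairing and an odd form parameter. Suppose that one of the following holds:
\begin{itemize}
\item $R$ is local;
\item $1 = e_1 + e_2$ for orthogonal inequivalent local idempotents, and every $b \in L$ coincides on $e_2 V \times e_2 V$ with $\beta(-, r-)$ for some $r \in J$.
\end{itemize}
If a primitive vector $f$ is fixed by all $D_r$, by all $T_u$, and by $H$, then $f = 0$.
\end{prop}
\begin{proof}
Put $\xi = f(0)$ and
$$F(C) = p_C \sum_{c \in C} f(c)$$
for every submodule $C \leq V$. Then $F(0) = \xi$. For $C \neq 0$ we have $F(C) = 0$: either $p_C = 0$, or $C$ is self-orthogonal and $f$ is orthogonal to $1_C \otimes S_C \subseteq \FF_C$.

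First we express $f$ in terms of $\xi$. Let $C = Rv$ be a nonzero cyclic submodule. Since $f$ is fixed by the dilations, it is constant on the set of generators of $C$. Denote the sum of $f$ over this set by $G(C)$. Since $f$ is fixed by the transvections, $G(C) = p_C\, G(C)$ by lemma \ref{projections}(3).

The ring $R / J$ is a division ring or a product of two division rings. Hence $C / JC$ is either simple or a sum of two non-isomorphic simple modules. In the first case the generators of $C$ form the set $C \setminus JC$. In the second case $C$ has exactly two maximal submodules $C'$ and $C''$. They are nonzero, their intersection is $JC$, and the generators form the complement of their union. By inclusion--exclusion and lemma \ref{projections}(1) we get
$$G(C) = F(C) - p_C F(JC) = -p_C F(JC)$$
in the first case, and
$$G(C) = F(C) - p_C F(C') - p_C F(C'') + p_C F(JC) = p_C F(JC)$$
in the second one. It follows that $f(v) = 0$ unless $Jv = 0$, and
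\begin{equation}\label{values}
G(\ell) = -p_\ell\, \xi, \quad G(\ell_1 + \ell_2) = p_{\ell_1 + \ell_2}\, \xi
\end{equation}
for a simple submodule $\ell$ and for non-isomorphic simple submodules $\ell_1$, $\ell_2$. In particular, $\xi = 0$ implies $f = 0$. From now on suppose that $\xi \neq 0$.

Next we show that $JV = 0$. The function $f$ is supported on the submodule $Z = \{v \mid Jv = 0\}$. As $f = Hf$, it is $Z^\perp$-periodic, so $f(c) = \xi$ for all $c \in Z^\perp$. Therefore $Z^\perp \leq Z$, i.e. $Z^\perp$ is self-orthogonal. Moreover, $u(c)\, \xi = u(c)\, f(c) = \xi$ for all $u \in \Delta$ and $c \in Z^\perp$. This gives $F(Z^\perp) = |Z^\perp|\, \xi \neq 0$. Hence $Z^\perp = 0$ and $V = Z$.

Evaluating $Hf = f$ at zero, we obtain $|V|^{1/2}\, \xi = \sum_v f(v)$. Group the terms by the cyclic submodules that they generate and take the inner product with $\xi$. By \eqref{values},
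\begin{equation}\label{norms}
|V|^{1/2}\, \|\xi\|^2 = \|\xi\|^2 - \sum_\ell \|p_\ell\, \xi\|^2 + \sum_{\ell_1, \ell_2} \|p_{\ell_1 + \ell_2}\, \xi\|^2.
\end{equation}
Here $\ell$ runs over all simple submodules of $V$ and $\ell_i$ runs over the simple submodules of $e_i V$. If $R$ is local, then the last sum is absent and \eqref{norms} contradicts $|V| > 1$.

In the remaining case $e_2 V$ is a self-orthogonal submodule, by the assumption on $L$ and because $JV = 0$. Let $\ell_2 \neq \ell_2'$ be simple submodules of $e_2 V$ and $E = \ell_2 + \ell_2'$. Then $E$ is a plane over a finite field, say with $q$ elements, so it contains $q + 1$ simple submodules. By \eqref{values} and lemma \ref{projections}(1),
$$0 = F(E) = p_E\, \xi - (q + 1)\, p_E\, \xi.$$
Hence $p_E\, \xi = 0$.

Now fix $\ell_1$. If both $\ell_1 + \ell_2$ and $\ell_1 + \ell_2'$ are self-orthogonal, then so is $\ell_1 + E$, and lemma \ref{projections} gives
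$$p_{\ell_1 + \ell_2}\, p_{\ell_1 + \ell_2'}\, \xi = p_{\ell_1 + E}\, \xi = p_{\ell_1 + E}\, p_E\, \xi = 0.$$
Otherwise one of the two projections on the left is zero. Thus the vectors $\eta = p_{\ell_1 + \ell_2}\, \xi$ for different $\ell_2$ are pairwise orthogonal. Each of them lies in $S_{\ell_1}$, so $\langle p_{\ell_1} \xi, \eta \rangle = \langle \xi, \eta \rangle = \|\eta\|^2$. Bessel's inequality yields
$$\sum_{\ell_2} \|p_{\ell_1 + \ell_2}\, \xi\|^2 \leq \|p_{\ell_1} \xi\|^2.$$
After summing over $\ell_1$ we see that the right hand side of \eqref{norms} is at most $\|\xi\|^2$. This again contradicts $|V| > 1$.
\end{proof}

\begin{prop}\label{primitive}
Let $V \neq 0$ be a finite $R$-module with a hermitian pairing and an odd form parameter. Then every primitive vector fixed by $\CW$ is zero.
\end{prop}
\begin{proof}
Let $f$ be such a vector and $e$ be the idempotent from lemma \ref{minimal}. Pass to the corner $V' = eV \neq 0$. By lemma \ref{corner} the vector $f$ is fixed by the dilations, the transvections, and the Fourier transform of $V'$, and it is primitive with respect to $V'$.

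If $e$ is local, then proposition \ref{small} applies. Otherwise for $v, w \in e_2 V$ and $r \in R$ we have, by \eqref{restriction},
$$\beta(v, rw) = \beta(v, e_2^* r e_2 w) = \beta_x(v, y e_2^* r e_2 w).$$
The element $y e_2^* r e_2$ lies in $eJe$, the radical of $eRe$. So proposition \ref{small} applies in this case as well.
\end{proof}

\section{Weight enumerators}

\begin{theorem}\label{main}
Let $R$ be a semiperfect ring with a pseudo-involution, $V$ be a finite $R$-module with a hermitian pairing, and $\Delta$ be an odd form parameter on $V$ with coefficients in $S$. Then the space of vectors in $\Map(V, S)$ fixed by the Clifford--Weil group is
$$\sum_{C = C^\perp} 1_C \otimes S_C,$$
where $C$ runs over the self-dual submodules of $V$.
\end{theorem}
\begin{proof}
If $V = 0$, then all generators of $\CW$ are trivial and the claim is obvious. By lemma \ref{quotient} it follows that for every $V$ the space $\mathcal N$ from the statement consists of fixed vectors. It remains to show that a fixed vector $f$ orthogonal to $\mathcal N$ is zero. We argue by induction on $|V|$, so let $V \neq 0$.

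Take a nonzero self-orthogonal $C \leq V$. The subspace $\FF_C$ is invariant under the unitary group $\CW$, hence the orthogonal projection $f_C$ of $f$ to $\FF_C$ is fixed by $\CW$. By lemma \ref{quotient}, $f_C$ is a fixed vector of the Clifford--Weil group of $C^\perp / C$.

The self-dual submodules of $C^\perp / C$ are the modules $C' / C$ for self-dual $C' \geq C$, and the corresponding subspaces of $\FF_C$ are $1_{C'} \otimes S_{C'} \subseteq \mathcal N$. So $f_C$ is orthogonal to all of them, and $f_C = 0$ by the induction hypothesis. Thus $f$ is primitive, and $f = 0$ by proposition \ref{primitive}.
\end{proof}

Let $(R, V, \beta, \Phi)$ be a type. Its Clifford--Weil group acts on $\mathbb C^V$, and hence on the polynomial ring in the variables $X_v$, where $X_v$ is identified with $1_{\{v\}}$. Denote by $\overline V$ the module $V$ with $\beta$ and all $\varphi \in \Phi$ replaced by their complex conjugates. The first part of the next theorem is the weight enumerator conjecture.

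\begin{theorem}\label{codes}
Let $\CW$ be the Clifford--Weil group of a finite representation of a finite form ring, and $N \geq 0$.
\begin{enumerate}
\item The homogeneous polynomial invariants of $\CW$ of degree $N$ are spanned by the complete weight enumerators of the self-dual isotropic codes $C \leq V^N$.
\item The algebra of operators on $(\mathbb C^V)^{\otimes N}$ commuting with $g^{\otimes N}$ for all $g \in \CW$ is spanned by the matrices $1_C$ of the self-dual isotropic codes $C \leq V^N \oplus \overline V^N$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $S = \mathbb C$ and a self-dual $C$ we have $S_C = \mathbb C$ if $C$ is isotropic and $S_C = 0$ otherwise. The generators of the Clifford--Weil group of $V^N$ are the $N$-th tensor powers of the generators of $\CW$. By theorem \ref{main} the $\CW$-invariants in $(\mathbb C^V)^{\otimes N}$ are spanned by the functions $1_C$ for self-dual isotropic $C \leq V^N$. The equivariant map from $(\mathbb C^V)^{\otimes N}$ to the polynomials of degree $N$ sends $1_C$ to $\cwe(C)$. Symmetrization is an equivariant section of this map, so the map is surjective on invariants. This proves the first claim.

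Conjugation by a unitary matrix $g$ acts on matrix entries as $g \otimes \overline g$. The generators for $\overline V$ are the complex conjugates of the generators for $V$. So the second claim is theorem \ref{main} for the module $V^N \oplus \overline V^N$.
\end{proof}

The Clifford--Weil group of genus $m$ is by definition the group associated with the matrix ring $\mathrm M(m, R)$ acting on $V^m$. The submodules of $(V^N)^m$ over this ring are the modules $C^m$ for $C \leq V^N$. Hence theorem \ref{codes} also shows that the invariants of this group are spanned by the complete weight enumerators of genus $m$.

For example, let $k$ be a finite field with a non-trivial additive character $\psi$, and $\Gamma$ be a finite group. Take $R = V = k[\Gamma]$ with the standard involution, $\beta(v, w) = \psi(\sum_{\gamma} v_\gamma w_\gamma)$, and $\Phi = \phi(L)$. The self-dual isotropic codes are the self-dual $\Gamma$-invariant linear codes in $k[\Gamma]^N$. We obtain Gleason's theorem for such codes with no restriction on $\Gamma$ or on the characteristic of $k$.

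\section{Lattices over $p$-adic orders}

In this section $p$ is any prime and $R$ is a $\mathbb Z_p$-algebra with a pseudo-involution, finitely generated as a $\mathbb Z_p$-module. Let $V$ be a finitely generated $R[1/p]$-module. Let $\beta$ be a continuous bicharacter that identifies $V$ with its Pontryagin dual and satisfies the two identities of a hermitian pairing. A lattice is a compact open $R$-submodule of $V$. Let $\Phi$ be a group of maps $V \to \TT$ satisfying the three conditions from section $2$ and trivial on some lattice. A lattice is called isotropic if all $\varphi \in \Phi$ are trivial on it.

The operators $D_r$, $T_\varphi$, and $H_x$ act on the space of locally constant compactly supported functions $V \to \mathbb C$. In the definition of $H_x$ the normalized sum is replaced by the integral over $eV$ with respect to the Haar measure that is self-dual for $\beta_x$.

\begin{theorem}\label{lattices}
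The locally constant compactly supported functions on $V$ fixed by all $D_r$, $T_\varphi$, and $H_x$ are spanned by the characteristic functions of the self-dual isotropic lattices.
\end{theorem}
\begin{proof}
Let $C$ be a self-orthogonal isotropic lattice. Then $C^\perp$ is a lattice and $C^\perp / C$ is finite. Lemma \ref{corner-pairing} holds for lattices with the same proof. It gives $\vol(eC) \vol(eC^\perp) = 1$, so that $\vol(eC) = |eC^\perp / eC|^{-1/2}$. Therefore the calculation from lemma \ref{quotient} shows that our operators preserve the space $\FF_C$ of functions on $C^\perp / C$ and act on it as the generators of the Clifford--Weil group of this finite module. In particular, $1_C$ is fixed if $C$ is self-dual.

Fix a lattice $C_0$. For all large $n$ the lattice $C = p^n C_0$ is self-orthogonal and isotropic, and $C^\perp = p^{-n} C_0^\perp$. So every locally constant compactly supported function lies in some $\FF_C$. It remains to apply theorem \ref{main} to $C^\perp / C$, whose self-dual isotropic submodules correspond to the self-dual isotropic lattices containing $C$.
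\end{proof}

For unramified dual pairs and odd $p$, a description of this kind for the vectors fixed by a hyperspecial subgroup goes back to Roger Howe \cite{Howe}, see also \cite[chapter 5]{MVW}. In theorem \ref{lattices} the order $R$ need not be maximal or hereditary, and $p = 2$ is allowed.

\end{document}
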